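\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The cubic NLS on the half-space]{A short proof of well-posedness for the
cubic nonlinear Schr\"odinger equation on the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cubic NLS, half-space, Bourgain spaces, compatibility conditions,
Poisson operator}
\subjclass[2020]{35Q55, 35G31, 35G16}

\begin{abstract}
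Himonas and Yan proved that the cubic nonlinear Schr\"odinger equation on the
half-space $\rr^n_+$, $n\ge2$, is well-posed in spatial and temporal Bourgain
spaces for small data of regularity $s>\frac n2-1$, $\frac{2s-1}4\notin\NN_0$.
We give a short proof of this theorem in its whole range.
First, the equation is conjugated by $e^{-t}$, after which the boundary
estimates reduce to one elementary integral.
Second, the spatial and temporal trilinear estimates are obtained together
from H\"older's inequality and two embeddings.
Third, the compatibility conditions of all orders are removed at once by
subtracting a solution of the nonlinear equation on the whole space.
Uniqueness holds among all distributional solutions in the spatial Bourgain space.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $n\ge2$ and $\rr^n_+=\{x=(x',x_n):x_n>0\}$. Our subject is the
initial-boundary value problem (ibvp) for the cubic nonlinear Schr\"odinger
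(NLS) equation
\begin{subequations}\label{ibvp}
\begin{alignat}{2}
\label{nls}
&iu_t+\Delta u\pm|u|^2u=0,&\qquad&(x,t)\in\rr^n_+\times(0,T),\quad T<1/2,\\
&u(x,0)=u_0(x),&&x\in\rr^n_+,\\
&u(x',0,t)=g_0(x',t),&&(x',t)\in\rr^{n-1}\times(0,T).
\end{alignat}
\end{subequations}
We give a new proof of the well-posedness theorem of Himonas and Yan
\cite[Theorem 1.1]{HY}, and begin by recalling the spaces in which it is stated.
The Fourier variables dual to $(x',x_n,t)$ are $(\xi',\xi_n,\tau)$, the transform
has kernel $e^{-i(x\cdot\xi+t\tau)}$, and superscripts indicate partial
transforms. With
\[
\jb y=(1+|y|^2)^{1/2},\qquad \sigma=\tau+|\xi'|^2,
\]
the boundary space and the spatial and temporal Bourgain spaces have the norms
\begin{gather*}
\|g\|_{\BB^s}=\big\|(1+|\xi'|^2+|\sigma|)^{s/2}\jb\sigma^{1/4}\,\widehat g\,\big\|_{L^2},\\
\|u\|_{X^{s,b}}=\big\|\jb\xi^s\jb{\tau+|\xi|^2}^b\,\widehat u\,\big\|_{L^2},
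\qquad
\|u\|_{Y^{s,b}}=\big\|\jb\tau^{s/2}\jb{\tau+|\xi|^2}^b\,\widehat u\,\big\|_{L^2}.
\end{gather*}
We write $H^s(\rr^n_+)$ and $\BB^s_T$ for the spaces of restrictions to $\rr^n_+$
and to $\rr^{n-1}\times(0,T)$, and $X^{s,b}_T$, $Y^{s,b}_T$ for those of
restrictions to $\rr^n_+\times(0,T)$. Each is normed by the infimum over all
extensions. The size of the data is
\[
D=\|u_0\|_{H^s(\rr^n_+)}+\|g_0\|_{\BB^s_T}.
\]
Equation \eqref{nls} prescribes the time derivatives of $u$ at $t=0$ through
the recursion
\begin{equation}\label{recursion}
\phi_0=u_0,\qquad
\phi_{k+1}=i\Delta\phi_k\pm i\sum_{k_1+k_2+k_3=k}\frac{k!}{k_1!\,k_2!\,k_3!}\,
\phi_{k_1}\overline{\phi_{k_2}}\phi_{k_3}.
\end{equation}
As in \cite{HY}, the data are called \emph{compatible} if
\begin{equation}\label{compat}
\p_t^kg_0|_{t=0}=\phi_k|_{x_n=0}\qquad
\text{for all integers }0\le k<\tfrac{2s-1}4.
\end{equation}
The existence of these traces is checked in the proof.
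A \emph{solution} of \eqref{ibvp} is a function that satisfies \eqref{nls},
tends to $u_0$ as $t\downarrow0$, and tends to $g_0$ as $x_n\downarrow0$,
all in the sense of distributions. No solution formula enters this definition,
so the uniqueness below does not depend on how a solution was constructed.

\begin{theorem}[Local well-posedness]\label{main}
Let $n\ge2$, $s>\frac n2-1$ and $\frac{2s-1}4\notin\NN_0$.
Take any $b$ in the nonempty interval
\begin{equation}\label{b-range}
\frac{1+\mu}4<b<\frac12,\qquad\text{where }\mu=\max\Big\{\frac n2-s,\,0\Big\}.
\end{equation}
There is $\delta=\delta(n,s,b)>0$ such that, for $0<T<\frac12$ and compatible data
with $D\le\delta$, the ibvp \eqref{ibvp} has a solution
$u\in X^{s,b}_T\cap Y^{s,b}_T$ with
$\|u\|_{X^{s,b}_T}+\|u\|_{Y^{s,b}_T}\lesssim D$.
It is the only solution in $X^{s,b}_T$. The map $(u_0,g_0)\mapsto u$ is Lipschitz
from this set of data to $X^{s,b}_T\cap Y^{s,b}_T$.
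\end{theorem}

The same argument gives the large data result \cite[Theorem 1.2]{HY},
with lifespan exponent $-8/s$ in place of $-32/s$.

\begin{theorem}\label{large}
Let $n=2$, $0<s<\frac12$ and $\frac12-\frac s{16}<b<\frac12$.
There is $c=c(s,b)>0$ such that, for every $R>0$, the conclusions of
Theorem \ref{main} hold for the data with $D\le R$ on the interval $(0,T_0)$,
where $T_0=\min\{T,\,c(1+R)^{-8/s}\}$.
\end{theorem}

On the half-line, the ibvp was treated in \cite{H} by the boundary forcing
method of \cite{CK}, in \cite{BSZ,ET} by the Laplace transform, and in
\cite{FHM} by the Fokas method. For the half-plane see \cite{RSZ,HM}.
In every dimension, Audiard \cite{A} proved Strichartz estimates for $0\le s\le2$
and nonlinear well-posedness in $H^1$. Recently Fan, Li and Liu \cite{FLL} proved
local well-posedness in Strichartz spaces for large data, subcritical power
nonlinearities and $0\le s<\frac52$. That range involves no condition
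\eqref{compat} with $k\ge1$, and for the cubic equation it requires $n\le6$.
To our knowledge, the only earlier proof covering all $n$ and $s$ in
Theorem \ref{main} is that of \cite{HY}.

Like \cite{CK,ET,HY}, we add a boundary correction to a whole-space solution and
iterate in a Bourgain space with $b<\frac12$. The simplification lies in the
estimates and in the handling of \eqref{compat}. For $s\ge0$ we work in the single
scale $Z^b=X^{s,b}\cap Y^{s,b}$, with the equivalent norm
\[
\|u\|_{Z^b}=\big\|\Lambda^s\jb{\tau+|\xi|^2}^b\,\widehat u\,\big\|_{L^2},
\qquad \Lambda=1+|\xi|+|\tau|^{1/2}.
\]

\head{Solving the Linear Problem.}
The substitution $u=e^tw$ turns \eqref{nls} into
\begin{equation}\label{damped}
Lw=\mp e^{2t}|w|^2w,\qquad L=i\p_t+\Delta+i.
\end{equation}
The symbol of $L$ has modulus exactly $\jb{\tau+|\xi|^2}$, so $L$ is inverted on
$\rr^{n+1}$ by dividing by it. After a Fourier transform in $(x',t)$,
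\[
L=\p_{x_n}^2-\kappa^2,\qquad \kappa=(\sigma-i)^{1/2},\quad\operatorname{Re}\kappa>0,
\]
and boundary data propagate into $x_n>0$ by the factor $e^{-\kappa x_n}$.
Exponential weights in time are a classical device for parabolic and hyperbolic
boundary problems \cite{AV,K}, and the corresponding Fourier--Laplace analysis
of the Schr\"odinger equation is used in \cite{A}.

\head{Linear Estimates.}
Fix $\psi\in C_c^\infty(\rr)$ with $\psi=1$ on $[-1,1]$, and put
$\eta(t)=e^{-t}\psi(t)$ and $E\phi=\eta(t)e^{it\Delta}\phi$.

\begin{theorem}[Linear estimates]\label{linear}
Let $s\ge0$ and $0\le b<\frac12$.
\begin{enumerate}
\item[(i)] The operators $L^{-1}:Z^{-b}\to Z^{1-b}$ and
$E:H^s(\rr^n)\to Z^{1-b}$ are bounded.
\item[(ii)] The space $Z^{1-b}$ embeds continuously in $C_b(\rr_{x_n};\BB^s)$,
and in $C_b^k(\rr_t;H^{s-2k}(\rr^n))$ for integers $0\le k\le s/2$.
\item[(iii)] There is a bounded linear operator $P:\BB^s\to Z^b$ such that
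$\widehat{Ph}^{\,x',t}=e^{-\kappa x_n}\widehat h$ for $x_n>0$.
\end{enumerate}
\end{theorem}

By (iii), $LPh=0$ for $x_n>0$, and $Ph\to h$ in $\BB^s$ as $x_n\downarrow0$.
Let $\gamma_0$ and $\gamma_1$ be the traces on $t=0$ and on $x_n=0$ given by (ii).
Then
\[
K_0=(I-E\gamma_0)L^{-1}:Z^{-b}\to Z^{1-b}\subset Z^b,\qquad
K_1=(I-P\gamma_1)L^{-1}:Z^{-b}\to Z^b
\]
are bounded, and
\begin{alignat}{2}
\label{K0}
LK_0f&=f\ \text{ on }\rr^n\times(-1,1),&\qquad K_0f|_{t=0}&=0,\\
\label{K1}
LK_1f&=f\ \text{ on }\rr^n_+\times\rr,& K_1f|_{x_n=0}&=0.
\end{alignat}
Theorem \ref{linear} takes the place of the linear estimates in Sections 2--5
of \cite{HY}, where the Fokas and Duhamel integrals are split into pieces and
estimated region by region. Here the boundary trace and the operator $P$ are
both controlled by the integral \eqref{key}.

\head{Trilinear Estimate.}
The coefficient in \eqref{damped} will be cut off in time, so we allow a factor
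$a(t)$. Theorem \ref{main} needs only the case $\theta=0$ of the next result.

\begin{theorem}[Trilinear estimate]\label{trilinear}
Let $n\ge2$, $s>\frac n2-1$, let $b$ satisfy \eqref{b-range}, and let
$0\le\theta\le\frac12$ with $\theta<4b-1-\mu$. For $a\in C_c^\infty(\rr)$,
\begin{equation}\label{tri}
\|a(t)\,u_1\bar u_2u_3\|_{Z^{-b}}\lesssim[a]_\theta\prod_{j=1}^3\|u_j\|_{Z^b},
\qquad
[a]_\theta=\big\|\jb\tau^{s/2}\,\widehat a\,\big\|_{L^{1/(1-\theta)}}.
\end{equation}
\end{theorem}

This replaces Sections 6 and 7 of \cite{HY}. The proof uses no frequency
decomposition: one factor is placed in $L^p_tL^2_x$ and two in $L^q_tL^\infty_x$.
This way of handling a cubic term is familiar from the Cauchy problem, see for
instance \cite{BGT}. Embeddings of Bourgain spaces in mixed Lebesgue spaces are
also well known \cite{GTV}. We prove the one we need by a $TT^*$ argument,
as in \cite{GV}.

Finally, we subtract a solution of the \emph{nonlinear} Cauchy problem on $\rr^n$.
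Conditions \eqref{compat} then say that the remaining boundary datum can be
extended by zero to $t<0$, and nothing has to be checked for the iterates.
The model for this step is the reduction of hyperbolic problems to data that
vanish in the past, see \cite{BS}. Apart from textbook Fourier analysis and
Sobolev space theory, the only result we quote is the one-dimensional
inequality \eqref{LM}.

\head{Structure.}
Section \ref{sec:linear} proves Theorem \ref{linear}.
Section \ref{sec:corner} contains two lemmas, on extension by zero and on uniqueness.
Theorem \ref{trilinear} is proved in Section \ref{sec:tri}, and
Theorems \ref{main} and \ref{large} in Section \ref{sec:wp}.
Constants in $\lesssim$ and $\simeq$ depend only on $n$, the exponents and $\psi$.

\section{Proof of linear estimates (Theorem \ref{linear})}\label{sec:linear}

Put $\lambda=1+|\xi'|+|\tau|^{1/2}$. Since
$\lambda^2\simeq1+|\xi'|^2+|\sigma|$, we have
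\begin{equation}\label{weights}
\|g\|_{\BB^s}\simeq\big\|\lambda^s\jb\sigma^{1/4}\,\widehat g\,\big\|_{L^2},
\qquad
|\kappa|=\jb\sigma^{1/2}\le\lambda\le\Lambda\le\lambda+|\xi_n|.
\end{equation}
A translation of $\tau$ by $\tau_0$ changes each of our weights by at most a
constant times a power of $\jb{\tau_0}$. By Minkowski's inequality, multiplication
by a function in $C_c^\infty(\rr_t)$ is therefore bounded on $\BB^s$, $Z^b$ and
$Z^{1-b}$. We use this without further comment.

The basic inequality is
\begin{equation}\label{key}
\int_\rr\jb{\sigma+\xi_n^2}^{2b-2}\,d\xi_n
=\int_0^\infty\jb{\sigma+r}^{2b-2}\,\frac{dr}{\sqrt r}
\lesssim\jb\sigma^{-1/2},\qquad b<\tfrac12.
\end{equation}
For $r\le\frac12\jb\sigma$ we have $\jb{\sigma+r}\ge\frac12\jb\sigma$, so this part
is $\lesssim\jb\sigma^{2b-3/2}\le\jb\sigma^{-1/2}$. For $r>\frac12\jb\sigma$ we use
$r^{-1/2}\lesssim\jb\sigma^{-1/2}$ and the integrability of $\jb\cdot^{2b-2}$.

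\head{Proof of (i).}
The operator $L^{-1}:Z^{-b}\to Z^{1-b}$ is an isometry. The bound for $E$ holds
because $\widehat{E\phi}=\widehat\eta(\tau+|\xi|^2)\widehat\phi(\xi)$ with
$\widehat\eta$ a Schwartz function, and
$\Lambda\lesssim\jb\xi\jb{\tau+|\xi|^2}^{1/2}$. \qed

\head{Proof of (ii).}
Note that $\tau+|\xi|^2=\sigma+\xi_n^2$. The Cauchy--Schwarz inequality, with
\eqref{key} in the first line and $\jb\xi^{s-2k}\jb\tau^k\le\Lambda^s$ in the
second, gives
\begin{align*}
\lambda^{2s}\jb\sigma^{1/2}\Big(\int|\widehat u|\,d\xi_n\Big)^2
&\lesssim\int\Lambda^{2s}\jb{\tau+|\xi|^2}^{2-2b}|\widehat u|^2\,d\xi_n,\\
\jb\xi^{2(s-2k)}\Big(\int\jb\tau^k|\widehat u|\,d\tau\Big)^2
&\lesssim\int\Lambda^{2s}\jb{\tau+|\xi|^2}^{2-2b}|\widehat u|^2\,d\tau.
\end{align*}
Integrate in the remaining variables. Fourier inversion in $\xi_n$, respectively
in $\tau$, gives the bounds, and dominated convergence gives the continuity. \qed

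\head{Proof of (iii).}
Fix an integer $m\ge s+1$ and define
\[
\widehat{Ph}(\xi,\tau)=M\,\widehat h(\xi',\tau),\qquad
M=\frac1{\kappa+i\xi_n}\Big(\frac{|\kappa|+\kappa}{|\kappa|-i\xi_n}\Big)^m.
\]
As a function of $\xi_n$, $M$ is rational and $O(|\xi_n|^{-2})$. Its only pole in
the closed upper half-plane is $\xi_n=i\kappa$, where the bracket equals $1$.
By the residue theorem,
\[
\frac1{2\pi}\int_\rr e^{ix_n\xi_n}M\,d\xi_n=e^{-\kappa x_n},\qquad x_n>0,
\]
which is the required identity. Next,
$|\kappa+i\xi_n|\,|\kappa-i\xi_n|=\jb{\sigma+\xi_n^2}$ and \eqref{weights} give
\[
|M|\lesssim\frac{|\kappa|}{\jb{\sigma+\xi_n^2}}\Big(1+\frac{|\xi_n|}{|\kappa|}\Big)^{1-m},
\qquad
\Lambda\le\lambda\Big(1+\frac{|\xi_n|}{|\kappa|}\Big).
\]
Since $m\ge s+1$, it follows from \eqref{key} that
\[
\int\Lambda^{2s}\jb{\sigma+\xi_n^2}^{2b}|M|^2\,d\xi_n
\lesssim\lambda^{2s}\jb\sigma\int\jb{\sigma+\xi_n^2}^{2b-2}\,d\xi_n
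\lesssim\lambda^{2s}\jb\sigma^{1/2}.
\]
Multiplying by $|\widehat h|^2$ and integrating, we get
$\|Ph\|_{Z^b}\lesssim\|h\|_{\BB^s}$. \qed

\section{Extension by zero and uniqueness for the linear ibvp}\label{sec:corner}

We recall a classical fact \cite[Chapter 1, Theorems 11.1, 11.4, 11.5]{LM}.
Let $r\ge0$ with $r-\frac12\notin\NN_0$. If $f\in H^r(\rr)$ and $f^{(k)}(0)=0$ for
all integers $0\le k<r-\frac12$, then
\begin{equation}\label{LM}
\|\mathbf 1_{t>0}f\|_{H^r(\rr)}\le C_r\|f\|_{H^r(\rr)}.
\end{equation}
The first lemma transfers this to $\BB^s$, in the manner of \cite[Section 2]{A}
and \cite[Section 3]{HY}.

\begin{lemma}\label{zero}
Let $s\ge0$ and $\frac{2s-1}4\notin\NN_0$. For integers $0\le k<\frac{2s-1}4$,
the map $\p_t^k:\BB^s\to C_b(\rr_t;L^2(\rr^{n-1}))$ is bounded.
If $h\in\BB^s$ and $\p_t^kh|_{t=0}=0$ for all these $k$, then
$\|\mathbf 1_{t>0}h\|_{\BB^s}\lesssim\|h\|_{\BB^s}$.
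\end{lemma}

\head{Proof of Lemma \ref{zero}.}
By \eqref{weights},
\[
\int|\tau|^{2k}\lambda^{-2s}\jb\sigma^{-1/2}\,d\tau
\le\int\jb\sigma^{2k-s-1/2}\,d\sigma<\infty.
\]
Hence $\big\|\int|\tau|^k|\widehat h|\,d\tau\big\|_{L^2_{\xi'}}\lesssim\|h\|_{\BB^s}$,
which gives the first claim. For the second, let
$f_{\xi'}(t)=e^{it|\xi'|^2}\widehat h^{\,x'}(\xi',t)$. The Fourier transform of
$f_{\xi'}$ at $\sigma$ is $\widehat h(\xi',\sigma-|\xi'|^2)$, so
\[
\|h\|_{\BB^s}^2\simeq\int_{\rr^{n-1}}
\Big(\|f_{\xi'}\|_{H^{(2s+1)/4}}^2+|\xi'|^{2s}\|f_{\xi'}\|_{H^{1/4}}^2\Big)d\xi'.
\]
For almost every $\xi'$ we have $f_{\xi'}^{(k)}(0)=0$ when $k<\frac{2s-1}4$.
Now apply \eqref{LM} with $r=\frac{2s+1}4$ and with $r=\frac14$. \qed

\medskip
The second lemma is the usual odd reflection argument. It will give both
the initial condition and uniqueness.

\begin{lemma}\label{energy}
Let $I$ be a bounded open interval, let $z\in L^2(\rr^n_+\times I)$, and suppose
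that $f=iz_t+\Delta z$ belongs to $L^1(I;L^2(\rr^n_+))$.
Then $z\in C(\bar I;H^{-2}(\rr^n_+))$, and $z$ has a limit in
$\mathcal D'(\rr^{n-1}\times I)$ as $x_n\downarrow0$.
If this limit is zero and $|f|\le\omega(t)|z|$ with $\omega\in L^1(I)$, then
$z\in C(\bar I;L^2(\rr^n_+))$ and
\begin{equation}\label{gronwall}
\|z(t)\|_{L^2(\rr^n_+)}\le e^{\|\omega\|_{L^1}}\|z(t')\|_{L^2(\rr^n_+)}
\qquad\text{for }t'\le t\text{ in }\bar I.
\end{equation}
\end{lemma}

\head{Proof of Lemma \ref{energy}.}
Continuity in $H^{-2}$ holds because $z_t=i\Delta z-if\in L^1(I;H^{-2})$.
For $\varphi\in C_c^\infty(\rr^{n-1}\times I)$, the function
$z_\varphi(x_n)=\iint z\varphi\,dx'dt$ lies in $L^2(0,\infty)$, and so does
\begin{equation}\label{ode}
z_\varphi''=\iint\big(f\varphi+z\,(i\varphi_t-\Delta_{x'}\varphi)\big)\,dx'dt.
\end{equation}
Thus $z_\varphi\in H^2(0,\infty)$, and the boundary limit is
$\varphi\mapsto z_\varphi(0)$.

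Suppose that this limit is zero, and extend $z$ and $f$ as odd functions of $x_n$.
Then $z_\varphi$ and $z_\varphi'$ have no jump at $0$, so \eqref{ode} holds on $\rr$.
Products $\varphi(x',t)\chi(x_n)$ span a dense set of test functions, hence
$iz_t+\Delta z=f$ on $\rr^n\times I$. Therefore
$\p_t(e^{-it\Delta}z)=-ie^{-it\Delta}f\in L^1(I;L^2)$. This gives
$z\in C(\bar I;L^2)$ and
\[
\|z(t)\|_{L^2}\le\|z(t')\|_{L^2}+\int_{t'}^t\omega(r)\|z(r)\|_{L^2}\,dr.
\]
Gronwall's inequality yields \eqref{gronwall}. \qed

\section{Proof of the trilinear estimate (Theorem \ref{trilinear})}\label{sec:tri}

Define $p$ and $q$ by $\frac1p=\frac12-b$ and $\frac2q=2b-\theta$.
The hypotheses of Theorem \ref{trilinear} give $s>0$ and
\begin{equation}\label{exponents}
1-2b+\mu<\frac2q<1,\qquad \frac1{p'}=\theta+\frac1p+\frac2q.
\end{equation}

\begin{lemma}\label{embed}
We have $\|u\|_{L^p_tL^2_x}\lesssim\|u\|_{X^{0,b}}$ and
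$\|u\|_{L^q_tL^\infty_x}\lesssim\|u\|_{X^{s,b}}$.
\end{lemma}

We first deduce the theorem from the lemma.

\head{Proof of Theorem \ref{trilinear}.}
By the dual of the first embedding, H\"older's inequality and \eqref{exponents},
\begin{equation}\label{holder}
\|a\,u_1\bar u_2u_3\|_{X^{0,-b}}
\lesssim\|a\,u_1\bar u_2u_3\|_{L^{p'}_tL^2_x}
\lesssim\|a\|_{L^{1/\theta}}\|u_1\|_{X^{0,b}}\|u_2\|_{X^{s,b}}\|u_3\|_{X^{s,b}}
\end{equation}
for every $a\in L^{1/\theta}(\rr_t)$. The $X^{0,b}$ norm may equally be put on
$u_2$ or $u_3$. In particular the product depends continuously on the
$u_j\in Z^b$ as a distribution, so it suffices to prove \eqref{tri} for
Schwartz functions. Define $v_j$, $v_j^*$ and $a^*$ by
\[
\widehat{v_j}=|\widehat{u_j}|,\qquad
\widehat{v_j^*}=\Lambda^s|\widehat{u_j}|,\qquad
\widehat{a^*}=\jb\tau^{s/2}|\widehat a|.
\]
The weight $\Lambda\ge1$ is even and subadditive, so for $\zeta_j\in\rr^{n+1}$
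\[
\Lambda\big((0,\tau_0)+\zeta_1-\zeta_2+\zeta_3\big)^s
\lesssim\jb{\tau_0}^{s/2}
\big(\Lambda(\zeta_1)^s+\Lambda(\zeta_2)^s+\Lambda(\zeta_3)^s\big).
\]
Writing the Fourier transform $\mathcal F$ of the product as a convolution,
we obtain the pointwise bound
\[
\Lambda^s\,|\mathcal F(a\,u_1\bar u_2u_3)|
\lesssim\mathcal F\big(a^*v_1^*\overline{v_2}v_3+a^*v_1\overline{v_2^*}v_3
+a^*v_1\overline{v_2}v_3^*\big).
\]
Apply \eqref{holder} to each term, with the $X^{0,b}$ norm on $v_j^*$.
We have $\|v_j\|_{X^{s,b}}\le\|v_j^*\|_{X^{0,b}}=\|u_j\|_{Z^b}$, and
$\|a^*\|_{L^{1/\theta}}\lesssim[a]_\theta$ by the Hausdorff--Young inequality.
This proves \eqref{tri}. \qed

\head{Proof of Lemma \ref{embed}.}
The first inequality is the Sobolev embedding $H^b(\rr;L^2)\subset L^p(\rr;L^2)$
applied to $e^{-it\Delta}u(t)$. For the second, by duality and density it suffices
to show that $\|f\|_{X^{-s,-b}}\lesssim\|f\|_{L^{q'}_tL^1_x}$ for Schwartz
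functions $f$.

Using \eqref{exponents}, choose $\alpha$ with $\mu<\alpha<\frac2q-1+2b$.
Then $0<\alpha<1\le\frac n2$. Let $S(t)$ be the Fourier multiplier on $\rr^n$
with symbol
\[
\jb\xi^{-2s}e^{-it|\xi|^2}
=\frac1{\Gamma(s)}\int_0^\infty e^{-r}r^{s-1}e^{-(r+it)|\xi|^2}\,dr.
\]
The Gaussian kernel of $e^{(r+it)\Delta}$ is bounded by
$|r+it|^{-n/2}\le|t|^{-\alpha}r^{\alpha-n/2}$. Since $s+\alpha>\frac n2$,
we may integrate in $r$ and get $\|S(t)\|_{L^1\to L^\infty}\lesssim|t|^{-\alpha}$.
Next, the function $J(t)=|t|^{2b-1}e^{-|t|}$ has Fourier transform
\[
\widehat J(\tau)=2\Gamma(2b)\operatorname{Re}\,(1+i\tau)^{-2b}
=2\Gamma(2b)\cos(2b\arctan\tau)\jb\tau^{-2b}\simeq\jb\tau^{-2b},
\]
because $0<2b<1$. By Plancherel's theorem,
\begin{align*}
\|f\|_{X^{-s,-b}}^2
&\simeq\iint J(t-t')\,\big(S(t-t')f(t'),f(t)\big)_{L^2_x}\,dt'dt\\
&\lesssim\iint|t-t'|^{2b-1-\alpha}e^{-|t-t'|}\,\|f(t')\|_{L^1}\|f(t)\|_{L^1}\,dt'dt.
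\end{align*}
The kernel lies in $L^{q/2}(\rr)$, as $1-2b+\alpha<\frac2q$. Young's inequality
bounds the last integral by a constant times $\|f\|^2_{L^{q'}_tL^1_x}$. \qed

\medskip
For later use we record what Lemma \ref{embed} and \eqref{holder} give when
$\theta=0$ and $a=1$:
\begin{equation}\label{integrable}
u\in X^{s,b}\quad\Longrightarrow\quad
\|u(t)\|_{L^\infty}^2\in L^1_{\rm loc}(\rr)\ \text{ and }\
|u|^2u\in L^1_{\rm loc}(\rr;L^2).
\end{equation}

\section{Proof of well-posedness}\label{sec:wp}

For $0<\rho\le1$ let
\[
a(t)=\mp e^{2t}\psi(t/\rho),\qquad N(w)=a(t)|w|^2w,
\]
so that \eqref{damped} reads $Lw=N(w)$ when $|t|<\rho$.
Both theorems follow from one statement.

\begin{proposition}\label{prop}
Let $n,s,b$ be as in Theorem \ref{main} and $\theta$ as in Theorem \ref{trilinear}.
There is $\varepsilon=\varepsilon(n,s,b,\theta)>0$ such that, if
$[a]_\theta R^2\le\varepsilon$, the conclusions of Theorem \ref{main} hold for the
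compatible data with $D\le R$ on the interval $(0,T_0)$, where $T_0=\min\{T,\rho\}$.
\end{proposition}

\head{Proof of Theorem \ref{main}.}
Take $\rho=1$, $\theta=0$ and $\delta=R=(\varepsilon/[a]_0)^{1/2}$. \qed

\head{Proof of Theorem \ref{large}.}
Here \eqref{compat} is empty, $\mu=1-s$, and $\theta=\frac{3s}4$ is allowed.
The functions $t\mapsto a(\rho t)$, $0<\rho\le1$, form a bounded set of Schwartz
functions, and $\jb\tau\le\rho^{-1}\jb{\rho\tau}$. Rescaling gives
$[a]_\theta\lesssim\rho^{\theta-s/2}=\rho^{s/4}$.
Take $\rho=c(1+R)^{-8/s}$ with $c$ small. \qed

\head{Proof of Proposition \ref{prop}.}
Theorem \ref{trilinear} and the identity
\begin{equation}\label{cubic}
|w|^2w-|\tilde w|^2\tilde w
=(|w|^2+|\tilde w|^2)(w-\tilde w)+w\tilde w\,\overline{(w-\tilde w)}
\end{equation}
give
\[
\|N(w)-N(\tilde w)\|_{Z^{-b}}
\lesssim[a]_\theta\big(\|w\|_{Z^b}^2+\|\tilde w\|_{Z^b}^2\big)\|w-\tilde w\|_{Z^b}.
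\]
Let $K$ be $K_0$ or $K_1$, and let $\|F\|_{Z^b}\le r$ with $[a]_\theta r^2$
sufficiently small. Then $w\mapsto F+KN(w)$ maps the closed ball of radius $2r$
in $Z^b$ to itself and contracts it by the factor $\frac12$. So
\begin{equation}\label{fixed}
w=F+KN(w)
\end{equation}
has a unique solution in that ball. The solutions for two such $F$, $\tilde F$ satisfy
\begin{equation}\label{lip}
\|w-\tilde w\|_{Z^b}+\|N(w)-N(\tilde w)\|_{Z^{-b}}\lesssim\|F-\tilde F\|_{Z^b}.
\end{equation}
We use \eqref{fixed} twice, each time with $r$ a fixed multiple of $R$.
This determines $\varepsilon$.

\smallskip\noindent
\underline{\it Step 1. The whole-space problem.}
Let $U_0\in H^s(\rr^n)$ and $G\in\BB^s$ be the extensions of $u_0$ and $g_0$ of
least norm. They depend linearly on the data, since the spaces are Hilbert spaces.
Solve
\[
U=EU_0+K_0N(U).
\]
By Theorem \ref{linear} and \eqref{lip}, $U\in Z^{1-b}$ and $N(U)\in Z^{-b}$ are
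Lipschitz functions of $u_0$, with norms $\lesssim D$. By \eqref{K0}, $LU=N(U)$ for
$|t|<1$ and $U|_{t=0}=U_0$. Thus $V=e^t\psi(t)U\in Z^{1-b}$ satisfies
\begin{equation}\label{cauchy}
V_t=i\Delta V\pm i|V|^2V\ \text{ on }\rr^n\times(-\rho,\rho),\qquad V|_{t=0}=U_0.
\end{equation}

\smallskip\noindent
\underline{\it Step 2. The compatibility conditions.}
By Theorem \ref{linear}(ii), $V\in C^k(\rr;H^{s-2k})$ for $2k\le s$. We claim that
\begin{equation}\label{jets}
\p_t^kV|_{t=0}=\phi_k\ \text{ on }\rr^n_+,\qquad 0\le k<\tfrac{2s-1}4.
\end{equation}
This is clear for $k=0$. Suppose that $k+1<\frac{2s-1}4$.
If $k_1+k_2+k_3\le k$, the numbers $s_j=s-2k_j$ are positive and
$s_1+s_2\ge2s-2k>s+2>\frac n2$. By the Sobolev and H\"older inequalities,
multiplication is bounded from $H^{s_1}\times H^{s_2}$ to $L^2$, and hence from
$H^{s_1}\times H^{s_2}\times H^{s_3}$ to $L^1$. So $|V|^2V\in C^k(\rr;L^1)$, with
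derivatives given by the Leibniz rule. Differentiating \eqref{cauchy} $k$ times at
$t=0$ gives the recursion \eqref{recursion}, and \eqref{jets} follows by induction.
In particular $\phi_k\in H^{s-2k}(\rr^n_+)$ with $s-2k>\frac12$, so $\phi_k$
has a boundary trace.

For $k$ as in \eqref{jets}, the maps $W\mapsto(\p_t^k\gamma_1W)|_{t=0}$ and
$W\mapsto(\p_t^kW|_{t=0})|_{x_n=0}$ are bounded from $Z^{1-b}$ to $L^2(\rr^{n-1})$,
by Theorem \ref{linear}(ii), Lemma \ref{zero} and the Sobolev trace theorem.
They agree on Schwartz functions, so they are equal. Hence \eqref{compat} and
\eqref{jets} give $\p_t^k(G-\gamma_1V)|_{t=0}=0$ for these $k$.
Since $\eta G-\gamma_1U=e^{-t}(G-\gamma_1V)$ near $t=0$, Lemma \ref{zero} shows that
\[
h=\mathbf 1_{t>0}\,(\eta G-\gamma_1U)
\]
belongs to $\BB^s$, with norm $\lesssim D$. Applied to differences, the same lemma
shows that $h$ is a Lipschitz function of the compatible data.

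\smallskip\noindent
\underline{\it Step 3. The boundary problem.}
Use \eqref{fixed} with $F=U+Ph-K_1N(U)$ to solve
\[
w=U+Ph+K_1\big(N(w)-N(U)\big).
\]
By \eqref{lip}, $w\in Z^b$ is a Lipschitz function of the data, with norm
$\lesssim D$. The same is then true of $u=e^t\psi(t)w$ in $Z^b$, and of its
restriction in $X^{s,b}_{T_0}\cap Y^{s,b}_{T_0}$.
By \eqref{K1} and Theorem \ref{linear}(iii), $v=w-U$ satisfies
\begin{equation}\label{v}
Lv=N(w)-N(U)\ \text{ on }\rr^n_+\times\rr,\qquad
v\to h\ \text{ in }\BB^s\text{ as }x_n\downarrow0.
\end{equation}
So $Lw=N(w)$ on $\rr^n_+\times(-1,1)$, and $w$ has the boundary value
$\gamma_1U+h$, which equals $\eta G$ for $t>0$. Hence, for $0<t<T_0$, the function
$u$ solves \eqref{nls} and has the boundary value $g_0$.

\smallskip\noindent
\underline{\it Step 4. The initial condition.}
Let $z=e^tv$. By \eqref{v}, \eqref{cubic} and \eqref{integrable}, on
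$\rr^n_+\times\rr$ the function $f=iz_t+\Delta z$ lies in
$L^1_{\rm loc}(\rr;L^2)$ and satisfies
\[
|f|\le\omega(t)|z|,\qquad
\omega(t)=2|a(t)|\big(\|w(t)\|_{L^\infty}^2+\|U(t)\|_{L^\infty}^2\big)\in L^1(\rr).
\]
By Lemma \ref{energy}, $z$ is continuous across $t=0$ with values in
$H^{-2}(\rr^n_+)$. Its boundary value $e^th$ vanishes for $t<0$, so
\eqref{gronwall} gives
\[
\|v(0)\|_{L^2(\rr^n_+)}\le e^{\|\omega\|_{L^1}}\,e^{t}\,\|v(t)\|_{L^2(\rr^n_+)},
\qquad t<0.
\]
As $v\in L^2(\rr^{n+1})$, the right side tends to zero along a sequence
$t\to-\infty$. Thus $v(0)=0$ on $\rr^n_+$, and $u(t)\to u_0$ as $t\downarrow0$.

\smallskip\noindent
\underline{\it Step 5. Uniqueness.}
Let $\tilde u\in X^{s,b}_{T_0}$ be any solution with the same data.
By \eqref{integrable} and \eqref{cubic}, Lemma \ref{energy} applies to
$z=u-\tilde u$ on $(0,T_0)$, with
$\omega(t)=2\big(\|u(t)\|_{L^\infty}^2+\|\tilde u(t)\|_{L^\infty}^2\big)$.
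The initial and boundary values of $z$ are zero, so \eqref{gronwall} gives
$z=0$. \qed

\end{document}
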